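\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\title[Elliptic Harnack's inequality beyond the supercritical range]
{Elliptic Harnack's inequality beyond the supercritical range for singular parabolic equations in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study bounded non-negative solutions of $\partial_tu=\abs{\nabla u}^{q-p}\Delta_pu$, $1<q<2$. The intrinsic elliptic Harnack's inequality is known when $\Lambda:=(2-q)(n-p)/(p-1)<q$, and it fails at $\Lambda=q$. We show that if the length of the cylinder is measured by an upper bound of the solution, then the inequality holds with a universal constant whenever $\Lambda<4$, all the way to the extinction time. It fails when $\Lambda\geq4+(2-q)^2/(q-1)$. The proof is a two-point maximum principle, and it also covers isotropic fully nonlinear equations such as those of Pucci type.
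\end{abstract}
\maketitle

\section{Introduction}
Non-negative solutions of the singular $p$-parabolic equation satisfy Harnack's inequality on a single time level when $\frac{2n}{n+1}<p<2$. This is a theorem of DiBenedetto \cite[Chapter VII]{DB}. Kurkinen, Parviainen and Siltakoski \cite{KPS} extended it to the equation
\begin{equation}\label{eq:main}
\partial_tu=\abs{\nabla u}^{q-p}\diver(\abs{\nabla u}^{p-2}\nabla u)
=\abs{\nabla u}^{q-2}\big(\Delta u+(p-2)\Delta_\infty^Nu\big)
\end{equation}
with $1<q<2$. Their \emph{supercritical} range of exponents can be written as
\begin{equation}\label{eq:Lambda}
\Lambda<q,\qquad\text{where }\Lambda:=(2-q)\frac{n-p}{p-1}.
\end{equation}
The counterexamples in \cite{DGV12,KPS} show that these inequalities break down at $\Lambda=q$.

We show that the phenomenon itself extends far into the subcritical range. If $\Lambda<4$ and $0\le u\le M$ in a backward cylinder of radius $4r$ and length $M^{2-q}(4r)^q$, then
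\[
\sup_{B_r(x_0)}u(\cdot,t_0)\le\gamma\inf_{B_r(x_0)}u(\cdot,t_0),\qquad\gamma=\gamma(n,p,q),
\]
see Theorem \ref{thm:harnack}. The point is that $\gamma$ does not deteriorate when $u(x_0,t_0)$ is much smaller than $M$, so the estimate is uniform up to extinction. In fact $\log u$ is Lipschitz in space with a universal constant. We also show that the inequality fails for $\Lambda\ge4+(2-q)^2/(q-1)$. Thus $4$ is the best bound that is independent of $q$. We do not settle the interval between these two values.

The proof compares $\log u(x,t)-\log u(y,t)$ with a function of $\abs{x-y}$ that becomes infinite at a finite distance. Since the equation is singular, diffusion is faster at the point where $u$ is smaller. We therefore move the two points as mirror images of each other, but at different speeds. This leads to an ordinary differential equation which can be integrated explicitly and has a solution of the required kind when $\Lambda<4$. No energy estimate, regularity theory or parabolic Harnack's inequality is used.

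For the $p$-parabolic equation and other divergence form equations, subcritical Harnack type estimates were proved by Bonforte, Iagar and V\'azquez \cite{BIV}, by DiBenedetto, Gianazza and Vespri \cite{DGV10,DGV12}, and by Fornaro and Vespri \cite{FV}. There the constants depend on the solution, through a quotient of its local norms. For \eqref{eq:main}, the intrinsic inequalities of Parviainen and V\'azquez \cite{PV} and of Kurkinen and Siltakoski \cite{KS} require $\Lambda<q$ in the singular case. So do the global estimates of Jeffres and Li \cite{JL}. Gradient bounds of Hamilton type for the fast diffusion equation were obtained with Bernstein's method by Xu \cite{Xu}.

Doubling the variables to estimate a modulus of continuity is the method of Ishii and Lions \cite{IL}, developed for parabolic equations by Andrews and Clutterbuck \cite{AC}. Variations with different weights at the two endpoints are used in \cite{JL} to compare two different times. Our variation, a reflection followed by a dilation, was suggested by the method of moving spheres \cite{LZ}. It is the differential of an inversion, and it remains useful although \eqref{eq:main} has no Kelvin transform.

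\section{Main Results}
Throughout, $n\ge2$, $p>1$ and $1<q<2$. We write
\[
(x_0,t_0)+Q_r^-(\theta)=B_r(x_0)\times(t_0-\theta r^q,t_0].
\]
A solution in such a cylinder is assumed to be continuous up to the top. Our range condition is
\begin{equation}\label{eq:range}
\Lambda<4 .
\end{equation}

\begin{theorem}[Elliptic Harnack's inequality]\label{thm:harnack}
Assume \eqref{eq:range}. Let $M>0$ and $\theta=M^{2-q}$, and let $u$ be a viscosity solution to \eqref{eq:main} with $0\le u\le M$ in $(x_0,t_0)+Q_{4r}^-(\theta)$. Then there is $\gamma=\gamma(n,p,q)$ such that
\begin{equation}\label{eq:harnack}
\sup_{B_{2r}(x_0)}u(\cdot,t)\le\gamma\inf_{B_{2r}(x_0)}u(\cdot,t)
\quad\text{for }t_0-\theta(2r)^q<t\le t_0 .
\end{equation}
Moreover, for any two points $(x,t),(y,s)\in(x_0,t_0)+Q_r^-(\theta)$,
\begin{equation}\label{eq:twosided}
u(x,t)\le\gamma\Big(u(y,s)+\Big(\frac{\abs{t-s}}{r^q}\Big)^{\frac1{2-q}}\Big).
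\end{equation}
\end{theorem}

Estimate \eqref{eq:twosided} is both a forward and a backward Harnack's inequality. When $u(y,s)=0$, it gives a local extinction rate. Condition \eqref{eq:range} holds for every $q\in(1,2)$ as soon as $p\ge\frac{n+4}5$. The corresponding requirement in \cite{KPS} is $p\ge\frac{n+1}2$.

We derive \eqref{eq:harnack} from a gradient estimate for the more general equation
\begin{equation}\label{eq:general}
\partial_tu=\abs{\nabla u}^{q-2}F\Big(\frac{\nabla u}{\abs{\nabla u}},D^2u\Big).
\end{equation}
Here $F(e,X)$ is a continuous function of a unit vector $e$ and a symmetric matrix $X$. We assume that for some $\lambda>0$ and $\mu\ge0$ the following hold.
\begin{enumerate}
\item[(F1)] $F(e,sX)=sF(e,X)$ for $s>0$.
\item[(F2)] $F(\pm Se,SXS^T)=F(e,X)$ for every orthogonal matrix $S$.
\item[(F3)] If $a,b\ge0$ and $X-Y\le-a\,e\otimes e+b\,(I-e\otimes e)$, then
\[
F(e,X)-F(e,Y)\le\lambda(\mu b-a).
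\]
\end{enumerate}
For \eqref{eq:general} we set $\Lambda:=(2-q)(\mu-1)$. Equation \eqref{eq:main} corresponds to
\[
F(e,X)=\Tr X+(p-2)Xe\cdot e,\qquad\lambda=p-1,\qquad\mu=\frac{n-1}{p-1},
\]
so this agrees with \eqref{eq:Lambda}. Any rotation invariant, positively one-homogeneous operator $F(X)$ with ellipticity constants $\lambda_1\le\lambda_2$ is also allowed, with $\lambda=\lambda_1$ and $\mu=(n-1)\lambda_2/\lambda_1$. Pucci's extremal operators are examples.

\begin{theorem}[Logarithmic gradient estimate]\label{thm:gradient}
Assume {\rm(F1)--(F3)} and \eqref{eq:range}. Let $u$ be a viscosity solution to \eqref{eq:general} in $B_{2r}(x_0)\times(t_1,t_0]$. Suppose that $0\le u(\cdot,t)\le M(t)$, where $M$ is positive and continuous on $[t_1,t_0]$, and set
\[
\sigma:=\int_{t_1}^{t_0}M(t)^{q-2}\,dt .
\]
Then there is $\gamma_0=\gamma_0(q,\lambda,\mu)$ such that for all $x,y\in B_r(x_0)$,
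\[
u(x,t_0)\le u(y,t_0)\exp\Big(\gamma_0\Big(\frac1r+\frac1{\sigma^{1/q}}\Big)\abs{x-y}\Big).
\]
\end{theorem}

We turn to the optimality of \eqref{eq:range}. By \cite{PV}, radial solutions of \eqref{eq:main} behave like solutions of the $q$-parabolic equation in the fictitious dimension
\[
d=\frac{(n-1)(q-1)}{p-1}+1 .
\]
We have $(q-1)\Lambda=(2-q)(d-q)$. Hence $\Lambda=q$ means $q=\frac{2d}{d+1}$, while the Sobolev exponent $q=\frac{2d}{d+2}$ corresponds to
\[
\Lambda=\frac{q^2}{q-1}=4+\frac{(2-q)^2}{q-1}.
\]

\begin{theorem}\label{thm:counter}
Suppose that $\Lambda\ge q^2/(q-1)$. Then there is a uniformly bounded sequence of positive viscosity solutions $u_j$ to \eqref{eq:main} in $B_1\times(-1,0]$ such that $u_j(x,0)/u_j(0,0)\to0$ whenever $0<\abs x<1$. In particular, Theorem \ref{thm:harnack} fails.
\end{theorem}

For the standard $p$-parabolic equation, \eqref{eq:range} reads
\[
p>p_n:=\tfrac12\Big(n+6-\sqrt{(n+2)^2+16}\Big),
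\quad\text{where}\quad
\frac{2n}{n+2}<p_n<\frac{2n}{n+2}+\frac{16}{(n+2)^3},
\]
and Theorem \ref{thm:counter} applies for $p\le\frac{2n}{n+2}$.

Theorem \ref{thm:gradient} improves as the solution becomes small. For the Cauchy problem, this forces extinction to be faster by a power than the separable rate $(T-t)^{1/(2-q)}$. Such anomalous rates are familiar from radial self-similar solutions, see \cite{King,ISV}. Here no symmetry is assumed.

\begin{theorem}\label{thm:cauchy}
Suppose that $q<\Lambda<4$. Let $u\ge0$ be continuous in $\R^n\times[0,\infty)$ and a viscosity solution to \eqref{eq:main} for $t>0$. Assume that $u(\cdot,0)\not\equiv0$ is supported in $B_R$. Then $u$ has a finite extinction time $T>0$ and is positive for $0<t<T$. There are $\beta=\beta(n,p,q)>0$ and a constant $C$, which may depend on $u$, such that
\begin{align*}
u(x,t)&\le C(T-t)^{\frac{1+\beta}{2-q}},\\
\Big|\log\frac{u(x,t)}{u(y,t)}\Big|&\le C(T-t)^{\frac\beta q}\Big(R+\big|\abs x-\abs y\big|\Big)
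\end{align*}
for all $x,y\in\R^n$ and $T/2<t<T$. In particular, $u$ becomes radial in relative error, uniformly in $\R^n$, as $t\to T$.
\end{theorem}

\section{Preliminaries}
All our solutions are continuous. For \eqref{eq:general} we only need test functions with a non-vanishing gradient. For \eqref{eq:main} we add the condition of Ohnuma and Sato \cite{OS} at critical points, as in \cite{KPS}.

\begin{definition}\label{def:solution}
A continuous function $u$ is a viscosity solution to \eqref{eq:general} if, whenever $\vp\in C^2$ touches $u$ from above at a point where $\nabla\vp\ne0$, we have
\[
\partial_t\vp\le\abs{\nabla\vp}^{q-2}F(\nabla\vp/\abs{\nabla\vp},D^2\vp)
\]
at that point, and the opposite inequality holds for touching from below.

A viscosity solution to \eqref{eq:main} must in addition satisfy $\partial_t\vp\le0$, respectively $\partial_t\vp\ge0$, whenever an admissible $\vp$ touches it from above, respectively from below, at a point $(\bar x,\bar t)$ where $\nabla\vp=0$.
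\end{definition}

Admissibility means that near $(\bar x,\bar t)$,
\[
\abs{\vp(x,t)-\vp(\bar x,\bar t)-\partial_t\vp(\bar x,\bar t)(t-\bar t)}\le\omega(\abs{x-\bar x})+\omega_1(t-\bar t).
\]
Here $\omega_1\in C^1$ is even with $\omega_1(0)=0$. The function $\omega\in C^2([0,\infty))$ satisfies $\omega(0)=\omega'(0)=\omega''(0)=0$, $\omega''>0$ on $(0,\infty)$, and
\[
\omega'(r)^{q-2}\Big((p-1)\omega''(r)+\frac{n-1}r\omega'(r)\Big)\to0\quad\text{as }r\to0 .
\]
Both terms are positive, so $\omega'(r)^{q-1}=o(r)$. Therefore
\begin{equation}\label{eq:admissible}
\omega(r)=o(r^{q'}),\qquad q':=\frac q{q-1}.
\end{equation}

We use the comparison principle \cite[Theorem 3.1]{OS}, in which sub- and supersolutions are only required to be semicontinuous.

\begin{theorem}\label{thm:comparison}
Let $\Omega$ be a bounded domain, and let $u$ be a subsolution and $v$ a supersolution to \eqref{eq:main} in $\Omega\times(0,T)$. If $\infty\ne\limsup u\le\liminf v\ne-\infty$ at every point of the parabolic boundary, then $u\le v$.
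\end{theorem}

By \cite[Lemma 4.1]{KPS}, there is $C_0=C_0(n,p,q)$ such that
\[
C_0\Big(\frac t{\rho^q}\Big)^{\frac1{2-q}}\Big(1-\frac{\abs x^{q'}}{\rho^{q'}}\Big)^{-\frac q{2-q}}
\]
is a supersolution to \eqref{eq:main} in $B_\rho\times(0,\infty)$. This holds for all $p>1$ and $1<q<2$. Adding a constant to this barrier and comparing it with $u$ and $-u$ gives the next lemma.

\begin{lemma}\label{lem:time}
Let $u$ be continuous in $\overline B_\rho(x)\times[s,t]$ and a viscosity solution to \eqref{eq:main} in the interior. Then
\[
\inf_{B_\rho(x)}u(\cdot,s)-C_0\Big(\frac{t-s}{\rho^q}\Big)^{\frac1{2-q}}
\le u(x,t)\le
\sup_{B_\rho(x)}u(\cdot,s)+C_0\Big(\frac{t-s}{\rho^q}\Big)^{\frac1{2-q}}.
\]
\end{lemma}

\section{A modulus of continuity with an infinite boundary value}
Here we construct the function with which $\log u(x,t)-\log u(y,t)$ will be compared. Its equation arises as follows. Suppose that this difference touches $\phi(\abs{x-y})$ from below. Then $\nabla\log u$ is the same at both points, so the diffusion coefficients $\abs{\nabla u}^{q-2}$ at $x$ and $y$ have the ratio $k^2$, where $k=\exp(-(2-q)\phi/2)$. We move $y$ with speed $1$ and $x$ with speed $k$. The two motions are opposite along the line through the points and parallel across it. The relative speeds are thus $1+k$ and $1-k$, and their quotient is
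\begin{equation}\label{eq:tau}
\frac{1-k}{1+k}=\tau(\phi),\qquad\text{where }\tau(s):=\tanh\frac{(2-q)s}4 .
\end{equation}
This accounts for the coefficients in \eqref{eq:ode} below. The constant $c$ leaves room for localization, and the parameter $m$ keeps contact points away from the diagonal. The following lemma is the only place where the bound $\Lambda<4$ enters.

\begin{lemma}\label{lem:barrier}
Suppose that $(2-q)(\mu-1)<4$. Then there are $c,c_0,m_0\in(0,1)$, depending only on $q$ and $\mu$, with the following property. For each $m\in(0,m_0]$ there is an increasing homeomorphism $\phi=\phi_m:[0,1)\to[m,\infty)$, smooth in $(0,1)$, such that
\begin{equation}\label{eq:ode}
\phi''+\mu\,\tau(\phi)^2\frac{\phi'}\zeta=(\tau(\phi)-c)(\phi')^2
\quad\text{and}\quad\phi'\ge1\quad\text{for }0<\zeta<1 .
\end{equation}
Moreover, for every $s\in(0,1]$,
\begin{equation}\label{eq:slope}
\phi_m(c_0s)\le s\quad\text{for all sufficiently small }m .
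\end{equation}
\end{lemma}

\begin{proof}
\textbf{(Step 1)} Let $K=4/(2-q)$ and $W_0(s)=\cosh(s/K)^{-K}$. Then $W_0'=-\tau W_0$ and $K\tau'=1-\tau^2$, so
\[
\int_0^\infty\big(1-(K+1)\tau^2\big)W_0\,ds=\int_0^\infty(K\tau W_0)'\,ds=0 .
\]
Our assumption says that $\mu<K+1$. Therefore $\int_0^\infty(1-\mu\tau^2)W_0\,ds>0$. Since $W_0(s)\le2^K\exp(-s)$, dominated convergence gives $c\in(0,\frac12)$ and $m_0\in(0,1)$ such that, with $W(s):=\exp(cs)W_0(s)$,
\[
\mu\,\tau(m_0)^2<1\quad\text{and}\quad\int_{m_0}^\infty(1-\mu\tau^2)W\,ds>0 .
\]

For $m\in[0,m_0]$ and $s\ge m$, define
\[
h_m(s):=\frac1{W(s)}\int_m^s(1-\mu\tau^2)W .
\]
The integrand is positive on $[m,m_0]$, changes sign at most once, and has a positive integral over $(m,\infty)$. Hence $h_m>0$ on $(m,\infty)$, and $h_m$ grows exponentially at infinity. Since $W'=(c-\tau)W$, we also have
\begin{equation}\label{eq:h}
h_m'=1-\mu\tau^2+(\tau-c)h_m,\qquad h_m(m)=0 .
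\end{equation}
Thus $1/h_m$ is integrable at infinity but not at $m$, and
\[
\zeta_m(s):=\exp\Big(-\int_s^\infty\frac1{h_m}\Big)
\]
is an increasing diffeomorphism of $(m,\infty)$ onto $(0,1)$. Let $\phi=\phi_m$ be its inverse, with $\phi(0)=m$. Then $\zeta\phi'(\zeta)=h_m(\phi(\zeta))$. Differentiating this and using \eqref{eq:h} gives the differential equation in \eqref{eq:ode}.

\textbf{(Step 2)} We have $\zeta_m'=\zeta_m/h_m$, so by \eqref{eq:h},
\[
(\log\zeta_m')'=\frac{1-h_m'}{h_m}=\frac{\mu\tau^2}{h_m}-\tau+c\ge-1 .
\]
It follows that
\[
1\ge\int_0^\infty\zeta_m'(s+l)\,dl\ge\zeta_m'(s)\int_0^\infty\exp(-l)\,dl=\zeta_m'(s).
\]
This proves that $\phi'\ge1$.

\textbf{(Step 3)} By \eqref{eq:h}, $h_0(s)=s+O(s^2)$ as $s\to0$. Hence $1/h_0(s)-1/s$ is bounded on $(0,1]$, and there is $c_0\in(0,1)$ with $\zeta_0(s)>c_0s$ on $(0,1]$. Fix such an $s$. As $m\downarrow0$, the functions $h_m$ increase to $h_0$ on $[s,\infty)$, and so $\zeta_m(s)\to\zeta_0(s)$. Thus $\zeta_m(s)>c_0s$ for small $m$, which is \eqref{eq:slope}.
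\end{proof}

\section{A two-point estimate}
We first record what the equation gives at a contact point. For a function $\Phi(x,y,t)$, we denote by $D^2\Phi[h,v]$ the second derivative of $s\mapsto\Phi(x+sh,y+sv,t)$ at $s=0$.

\begin{lemma}\label{lem:contact}
Assume {\rm(F1)--(F3)}. Let $u>0$ be a viscosity solution to \eqref{eq:general}, let $w=\log u$, and let $\Phi$ be smooth. Suppose that $w(x,t)-w(y,t)-\Phi(x,y,t)$ has an interior local maximum at $(\bar x,\bar y,\bar t)$. Suppose also that at this point the vectors $\xi=\nabla_x\Phi$ and $\eta=-\nabla_y\Phi$ satisfy $\xi\cdot\eta>0$. Set
\[
e=\frac\eta{\abs\eta},\qquad
k=\Big(\frac{u(\bar x,\bar t)\abs\xi}{u(\bar y,\bar t)\abs\eta}\Big)^{\frac{q-2}2},
\]
and let $S$ be the reflection in the hyperplane orthogonal to $e+\xi/\abs\xi$. Let $a,b\ge0$ be such that
\begin{equation}\label{eq:hypothesis}
D^2\Phi[kSv,v]+(k^2\abs\xi^2-\abs\eta^2)v_1^2<-av_1^2+b\abs{v^\perp}^2
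\end{equation}
for every unit vector $v=v_1e+v^\perp$ with $v^\perp\cdot e=0$. Then
\[
\partial_t\Phi(\bar x,\bar y,\bar t)\le\lambda\big(u(\bar y,\bar t)\abs\eta\big)^{q-2}(\mu b-a).
\]
\end{lemma}

\begin{proof}
After adding $\abs{x-\bar x}^4+\abs{y-\bar y}^4+\abs{t-\bar t}^4$ to $\Phi$, we may assume that the maximum is strict. For large $j$, the function
\[
w(x,t)-w(y,s)-\Phi(x,y,t)-j(t-s)^2
\]
then has a local maximum at a point $(x_j,t_j,y_j,s_j)$ that tends to $(\bar x,\bar t,\bar y,\bar t)$. Define $\xi_j,\eta_j,e_j,k_j,S_j$ at this point as in the statement, using the values $u(x_j,t_j)$ and $u(y_j,s_j)$. They converge to $\xi,\eta,e,k,S$.

We apply the theorem on sums \cite[Theorem 3.2]{CIL} in the variables $(x,t)$ and $(y,s)$, with a parameter $\alpha>0$. It gives a limiting superjet of $w$ at $(x_j,t_j)$ and a limiting subjet at $(y_j,s_j)$. Their matrices satisfy
\[
\begin{pmatrix}\mathcal X_j&0\\0&-\mathcal Y_j\end{pmatrix}\le H_j+\alpha H_j^2,
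\]
where $H_j$ is the full Hessian of $\Phi+j(t-s)^2$. If a vector $V$ has no time components, then $\abs{H_jV}\le C\abs V$ with $C$ independent of $j$. The spatial blocks $X_j,Y_j$ therefore satisfy
\begin{equation}\label{eq:sums}
X_jh\cdot h-Y_jv\cdot v\le D^2\Phi(x_j,y_j,t_j)[h,v]+C\alpha(\abs h^2+\abs v^2).
\end{equation}

Since $\xi_j$ and $\eta_j$ do not vanish, the viscosity inequalities for $u=\exp w$ apply to these limiting jets. Put $A_j=(u(y_j,s_j)\abs{\eta_j})^{q-2}$. We use (F1) and subtract the two inequalities. The terms $2j(t_j-s_j)$ cancel, and we get
\begin{align*}
\partial_t\Phi(x_j,y_j,t_j)
&\le A_j\Big(k_j^2F\big(\xi_j/\abs{\xi_j},X_j+\xi_j\otimes\xi_j\big)-F\big(e_j,Y_j+\eta_j\otimes\eta_j\big)\Big)\\
&=A_j\Big(F\big(e_j,k_j^2S_j(X_j+\xi_j\otimes\xi_j)S_j\big)-F\big(e_j,Y_j+\eta_j\otimes\eta_j\big)\Big).
\end{align*}
The second line follows from (F1), (F2) and $S_j\xi_j=-\abs{\xi_j}e_j$.

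Take $h=k_jS_jv$ in \eqref{eq:sums}. As \eqref{eq:hypothesis} is strict on the unit sphere, for small $\alpha$ and large $j$ we obtain
\[
k_j^2S_j(X_j+\xi_j\otimes\xi_j)S_j-(Y_j+\eta_j\otimes\eta_j)\le-a\,e_j\otimes e_j+b\,(I-e_j\otimes e_j).
\]
By (F3), $\partial_t\Phi(x_j,y_j,t_j)\le\lambda A_j(\mu b-a)$. It remains to let $j\to\infty$.
\end{proof}

To localize the estimate, we let the length scale of the modulus vanish on the boundary of a cylinder.

\begin{proposition}\label{prop:twopoint}
Assume {\rm(F1)--(F3)} and \eqref{eq:range}. There is $\eps=\eps(q,\lambda,\mu)\in(0,\frac14]$ with the following property. Let $J$ be an open interval, and let $u$ be a viscosity solution to \eqref{eq:general} in $B_2\times J$ with $0<u(\cdot,t)\le M(t)$. Let $\chi\in C_c^\infty(J)$ satisfy $0\le\chi\le1$ and $\chi'\le4M^{q-2}$, and set
\[
\ell_0(x,t)=\eps(1-\abs x^2)\chi(t).
\]
Then for every $m\in(0,m_0]$,
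\[
\log u(x,t)-\log u(y,t)\le\phi_m\Big(\frac{\abs{x-y}}{\ell_0(x,t)}\Big)
\quad\text{whenever }\abs{x-y}<\ell_0(x,t).
\]
\end{proposition}

\begin{proof}
Write $w=\log u$ and $\phi=\phi_m$.

\textbf{(Step 1)} The set of $(x,y,t)\in\overline B_1\times\overline B_{3/2}\times\supp\chi$ with $w(x,t)-w(y,t)\ge m$ is compact and does not meet the diagonal $x=y$. The function
\[
\frac{\ell_0(x,t)}{\abs{x-y}}\,\phi^{-1}\big(w(x,t)-w(y,t)\big)
\]
is continuous on this set. If the claim is false, it attains a maximum $L>1$ at some point $(\bar x,\bar y,\bar t)$. Put $\ell=\ell_0/L$. Then $\ell(\bar x,\bar t)>0$ and
\[
\zeta:=\frac{\abs{\bar x-\bar y}}{\ell(\bar x,\bar t)}=\phi^{-1}\big(w(\bar x,\bar t)-w(\bar y,\bar t)\big)\in(0,1).
\]
In particular $\abs{\bar x}<1$, $\abs{\bar y}<\frac54$ and $\chi(\bar t)>0$, so the maximum point is interior. Near it we have
\[
w(x,t)-w(y,t)\le\Phi(x,y,t):=\phi\Big(\frac{\abs{x-y}}{\ell(x,t)}\Big),
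\]
with equality at $(\bar x,\bar y,\bar t)$. Note that
\begin{equation}\label{eq:ell}
\ell\le\eps,\qquad\abs{\nabla\ell}\le2\eps,\qquad\|D^2\ell\|\le2\eps,\qquad\partial_t\ell\le4\eps M^{q-2}.
\end{equation}

\textbf{(Step 2)} We verify \eqref{eq:hypothesis}. From now on, $\ell$ and its derivatives are evaluated at $(\bar x,\bar t)$, the function $\phi$ and its derivatives at $\zeta$, and $\tau=\tau(\phi)$. The constants in $O(\cdot)$ depend only on $\mu$.

In the notation of Lemma \ref{lem:contact},
\[
e=\frac{\bar x-\bar y}{\abs{\bar x-\bar y}},\qquad
\eta=\frac{\phi'}\ell\,e,\qquad
\xi=\frac{\phi'}\ell\,(e-\zeta\nabla\ell).
\]
Since $\abs{\nabla\ell}\le\frac12$, we have $\xi\cdot\eta>0$. Let $k_0=\exp(-(2-q)\phi/2)\in(0,1)$. Because $u(\bar x,\bar t)=u(\bar y,\bar t)\exp\phi$, we have
\[
k=k_0+O(\eps\zeta),\qquad S=I-2e\otimes e+O(\eps\zeta),
\]
and
\begin{equation}\label{eq:lower}
\ell^2(k^2\abs\xi^2-\abs\eta^2)=-(1-k_0^2)(\phi')^2+O\big(\eps(\phi')^2\big).
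\end{equation}

Fix a unit vector $v=v_1e+v^\perp$ and put $h=kSv$. Then $h=O(1)$ and
\[
h-v=-(1+k_0)v_1e-(1-k_0)v^\perp+O(\eps\zeta).
\]
Define $Z(s)$ by
\[
\ell(\bar x+sh,\bar t)\,Z(s)=\abs{\bar x-\bar y+s(h-v)},
\]
so that $Z(0)=\zeta$. Differentiating this identity twice at $s=0$ and using \eqref{eq:ell}, we find
\begin{align*}
\ell Z'&=e\cdot(h-v)-\zeta\,\nabla\ell\cdot h=-(1+k_0)v_1+O(\eps\zeta),\\
\ell^2Z''&=\frac{\abs{(h-v)^\perp}^2}\zeta-2\ell Z'\,\nabla\ell\cdot h-\zeta\ell\,D^2\ell\,h\cdot h
=\frac{(1-k_0)^2}\zeta\abs{v^\perp}^2+O(\eps).
\end{align*}

We have $D^2\Phi[h,v]=\phi''(Z')^2+\phi'Z''$. By \eqref{eq:ode},
\[
\phi'\le(\phi')^2\quad\text{and}\quad\zeta\abs{\phi''}\le(\mu+1)(\phi')^2 .
\]
Hence all error terms in $\ell^2D^2\Phi[h,v]$ are $O(\eps(\phi')^2)$. By \eqref{eq:tau} we have $1-k_0=\tau(1+k_0)$. Together with \eqref{eq:lower}, this shows that $\ell^2$ times the left-hand side of \eqref{eq:hypothesis} equals
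\[
(1+k_0)^2\Big(\big(\phi''-\tau(\phi')^2\big)v_1^2+\tau^2\frac{\phi'}\zeta\abs{v^\perp}^2\Big)+O\big(\eps(\phi')^2\big).
\]
Set $B=(1+k_0)^2\tau^2\phi'/\zeta$. By \eqref{eq:ode}, the coefficient of $v_1^2$ here is at most $-\mu B-c(\phi')^2$. Consequently there is $C_1=C_1(\mu)$ such that \eqref{eq:hypothesis} holds with
\[
a=\frac{\mu B+(c-C_1\eps)(\phi')^2}{\ell^2},\qquad
b=\frac{B+C_1\eps(\phi')^2}{\ell^2}.
\]

\textbf{(Step 3)} Choose $\eps\le\frac14$ so that $(\mu+1)C_1\eps\le c/2$ and $8\eps<\lambda c$. Then $a,b\ge0$ and $\mu b-a\le-\frac c2(\phi'/\ell)^2$. We apply Lemma \ref{lem:contact}. Since $\phi'/\ell\ge1$ and $1<q<2$, it gives
\[
\partial_t\Phi\le-\frac{\lambda c}2\,u(\bar y,\bar t)^{q-2}\Big(\frac{\phi'}\ell\Big)^q
\le-\frac{\lambda c}2M(\bar t)^{q-2}\frac{\phi'}\ell .
\]
On the other hand, by \eqref{eq:ell},
\[
\partial_t\Phi=-\zeta\,\frac{\phi'}\ell\,\partial_t\ell\ge-4\eps M(\bar t)^{q-2}\frac{\phi'}\ell .
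\]
This contradicts the choice of $\eps$.
\end{proof}

\section{Proof of the elliptic Harnack's inequality}
Letting $m\to0$ in Proposition \ref{prop:twopoint} gives the gradient estimate, and with it the inequality on each time level. Different time levels are then connected by Lemma \ref{lem:time}.

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
Let $\rho=\min\{r/2,\sigma^{1/q}\}$ and fix $z\in B_r(x_0)$. For $\delta>0$, the function
\[
\tilde u(x,t)=u(z+\rho x,t_0+\rho^qt)+\delta
\]
is a positive solution to \eqref{eq:general} in $B_2\times J$, where $J=(\tilde t_1,0)$ and $\tilde t_1=(t_1-t_0)/\rho^q$. It is bounded by $\tilde M(t)=M(t_0+\rho^qt)+\delta$. Since $\sigma/\rho^q\ge1$, we have
\[
\int_{\tilde t_1}^{t_*}\tilde M^{q-2}\,dt>\frac12
\]
if $\delta$ is small and $t_*<0$ is close to $0$. We can therefore choose $\chi\in C_c^\infty(J)$ that rises to $\chi(t_*)=1$ with $0\le\chi'\le4\tilde M^{q-2}$, and is non-increasing after $t_*$.

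Let $0<\abs y\le c_0\eps$ and $s=\abs y/(c_0\eps)$. We use Proposition \ref{prop:twopoint} with $x=0$, and then \eqref{eq:slope}. For small $m$ this gives
\[
\log\tilde u(0,t_*)-\log\tilde u(y,t_*)\le\phi_m(c_0s)\le s .
\]
We exponentiate, let $t_*\to0$ and $\delta\to0$, and return to the original variables. The result is
\[
u(z,t_0)\le u(y,t_0)\exp\Big(\frac{\abs{y-z}}{c_0\eps\rho}\Big)
\quad\text{whenever }z\in B_r(x_0),\ \abs{y-z}\le c_0\eps\rho .
\]
Subdividing a segment extends this to all $y,z\in B_r(x_0)$. As $1/\rho\le2(r^{-1}+\sigma^{-1/q})$, the theorem holds with $\gamma_0=2/(c_0\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Let $t_0-\theta(2r)^q<t\le t_0$. We apply Theorem \ref{thm:gradient} in $B_{4r}(x_0)\times(t_0-\theta(4r)^q,t]$ with the constant bound $M$. Here $\sigma\ge(4r)^q-(2r)^q\ge(2r)^q$, so \eqref{eq:harnack} holds with the constant $\gamma_1=\exp(4\gamma_0)$.

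Next let $(x,t),(y,s)\in(x_0,t_0)+Q_r^-(\theta)$, and put $E=C_0(\abs{t-s}/r^q)^{1/(2-q)}$. If $s\le t$, then Lemma \ref{lem:time} and \eqref{eq:harnack} give
\[
u(x,t)\le\sup_{B_r(x)}u(\cdot,s)+E\le\gamma_1u(y,s)+E .
\]
If $s>t$, they give
\[
u(x,t)\le\gamma_1\inf_{B_r(y)}u(\cdot,t)\le\gamma_1\big(u(y,s)+E\big).
\]
This proves \eqref{eq:twosided}.
\end{proof}

\section{Concentrating solutions}
At and below the Sobolev exponent, a Pohozaev identity shows that there is a positive radial separable solution which decays at infinity. We perturb it into self-similar solutions that concentrate very slowly.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The assumption means that $(2-q)d\ge2q$. With $\kappa=(p-1)/(q-1)$, the radial form of \eqref{eq:main} is
\[
\partial_tu=\kappa\,r^{1-d}\big(r^{d-1}\abs{u_r}^{q-2}u_r\big)_r .
\]
For $0\le b<1/q$, set $a=(1-qb)/(2-q)>0$. We look for solutions of the form
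\begin{equation}\label{eq:selfsimilar}
u(x,t)=\vartheta^af(\abs x\vartheta^{-b}),\qquad\vartheta=\vartheta_0-\kappa t .
\end{equation}
In terms of $g=-\abs{f'}^{q-2}f'$, the equation becomes
\[
(s^{d-1}g)'=s^{d-1}(af-bsf').
\]
We solve it in the integral form
\begin{equation}\label{eq:volterra}
\begin{aligned}
f(s)&=1-\int_0^s\abs g^{q'-2}g\,dl,\\
g(s)&=\int_0^s\Big(\frac ls\Big)^{d-1}\big(af+b\,l\abs g^{q'-2}g\big)\,dl .
\end{aligned}
\end{equation}
The kernels are bounded, and the nonlinearity is locally Lipschitz because $q'>2$. By Picard iteration and Gronwall's inequality, there is a unique maximal solution, and it depends continuously on $b$ on compact subintervals of its interval of existence. We have $g(s)/s\to a/d$ as $s\to0$. By \eqref{eq:volterra}, $g$ stays positive up to and including a possible first zero of $f$.

\textbf{(Step 1)} Let $b=0$. As long as $f>0$, the function
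\[
P(s)=s^d\Big(\frac{g^{q'}}{q'}+\frac a2f^2\Big)-\frac{d-q}q\,s^{d-1}fg
\]
satisfies $P(0)=0$ and
\[
P'(s)=a\Big(1-\frac{(2-q)d}{2q}\Big)s^{d-1}f^2\le0 .
\]
At a first zero of $f$ we would have $P>0$, so there is no such zero. Thus $0<f\le1$ and $0<g\le as/d$, and the solution is global. Moreover $f(s)\to0$ as $s\to\infty$. Otherwise $g$ would grow linearly and $f$ would become negative. We call this profile $f_0$.

\textbf{(Step 2)} For each integer $j\ge1$, choose $b_j\in(0,1/q)$ so small that the corresponding profile $f_j$ exists on $[0,j]$, is positive there, and satisfies $\abs{f_j-f_0}\le1/j$. Then $f_j'<0$ on $(0,j]$. Define $u_j$ by \eqref{eq:selfsimilar} with $\vartheta_0=j^{-1/b_j}$.

In $B_1\times(-1,0]$ we have $\abs x\vartheta^{-b_j}<j$, so $u_j$ is well defined, and
\[
0<u_j\le(1+\kappa)^{\frac1{2-q}},\qquad
\frac{u_j(x,0)}{u_j(0,0)}=f_j(j\abs x)\to0\quad\text{for }x\ne0 .
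\]

For $x\ne0$, the function $u_j$ is a classical solution with a non-vanishing gradient. At $x=0$ we have $\nabla u_j=0$ and $\partial_tu_j<0$, which gives the condition for test functions touching from above. Finally, $(1-f_j(s))/s^{q'}$ has a positive limit as $s\to0$. By \eqref{eq:admissible}, no admissible function touches $u_j$ from below at $x=0$. Hence $u_j$ is a viscosity solution.
\end{proof}

\section{Behaviour near the extinction time}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
\textbf{(Step 1)} Lemma \ref{lem:time} gives
\begin{equation}\label{eq:decay}
u(x,t)\le C_0\Big(\frac t{(\abs x-R)^q}\Big)^{\frac1{2-q}}\quad\text{for }\abs x>R .
\end{equation}
Hence $M(t):=\max_{\R^n}u(\cdot,t)$ is well defined and continuous. Letting $\rho\to\infty$ in the same lemma shows that $M$ is non-increasing. By \eqref{eq:decay}, the comparisons in unbounded sets below follow from Theorem \ref{thm:comparison}: one intersects the set with a large ball and adds an arbitrarily small constant to the supersolution.

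Since $\Lambda>q$, we can define $A>0$ by
\[
A^{2-q}=(p-1)\Big(\frac q{2-q}\Big)^{q-1}(\Lambda-q).
\]
A direct computation shows that
\[
U(x,t)=A\Big(\frac{T_1-t}{\abs x^q}\Big)^{\frac1{2-q}}
\]
solves \eqref{eq:main} for $x\ne0$ and $t<T_1$. It is infinite at $x=0$, and $U(\cdot,0)\ge u(\cdot,0)$ if $T_1$ is large. By comparison $u\le U$, and so $M(T_1)=0$. The extinction time $T\in(0,T_1]$ is the first zero of $M$.

\textbf{(Step 2)} For $0<t<T$, let $\sigma(t)=\int_0^tM(s)^{q-2}\,ds$. We let $r\to\infty$ in Theorem \ref{thm:gradient}. This shows that $u(\cdot,t)>0$ and
\begin{equation}\label{eq:global}
\abs{\log u(x,t)-\log u(y,t)}\le\gamma_0\,\sigma(t)^{-1/q}\abs{x-y}\quad\text{for all }x,y\in\R^n .
\end{equation}
In particular, $u(\cdot,t)\ge\exp(-\gamma_0)M(t)$ in the ball of radius $\sigma(t)^{1/q}$ around a maximum point. We apply Lemma \ref{lem:time} in this ball between the times $t$ and $T$. Since $u(\cdot,T)=0$, we obtain
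\begin{equation}\label{eq:rate}
M(t)^{2-q}\le\frac{T-t}{\beta\,\sigma(t)},\qquad\beta:=(C_0\exp\gamma_0)^{q-2}.
\end{equation}
Because $\sigma'=M^{q-2}$, this says that $\sigma'\ge\beta\sigma/(T-t)$. Thus $(T-t)^\beta\sigma(t)$ is non-decreasing, and
\begin{equation}\label{eq:sigma}
\sigma(t)\ge C^{-1}(T-t)^{-\beta}\quad\text{for }T/2<t<T .
\end{equation}
Inserting this into \eqref{eq:rate} proves the first estimate.

\textbf{(Step 3)} We use Aleksandrov's reflection argument. Suppose that $\abs z\ge\abs x+2R$. The hyperplane bisecting the segment $[x,z]$ has distance
\[
\frac{\abs z^2-\abs x^2}{2\abs{z-x}}\ge R
\]
from the origin. Therefore $B_R$ lies in the half-space containing $x$. Comparing $u$ with its mirror image in this half-space gives $u(z,t)\le u(x,t)$.

Given $x,y\in\R^n$, choose $z$ on a ray from the origin through $y$ with $\abs z=\abs x+2R$. Then by \eqref{eq:global},
\[
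\log u(y,t)-\log u(x,t)\le\log u(y,t)-\log u(z,t)
\le\gamma_0\,\sigma(t)^{-1/q}\Big(2R+\big|\abs x-\abs y\big|\Big).
\]
The second estimate follows from \eqref{eq:sigma} and the symmetry in $x$ and $y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} B.~Andrews and J.~Clutterbuck, \emph{Time-interior gradient estimates for quasilinear parabolic equations}, Indiana Univ. Math. J. \textbf{58} (2009), 351--380.

\bibitem{BIV} M.~Bonforte, R.~G. Iagar and J.~L. V\'azquez, \emph{Local smoothing effects, positivity, and Harnack inequalities for the fast $p$-Laplacian equation}, Adv. Math. \textbf{224} (2010), 2151--2215.

\bibitem{CIL} M.~G. Crandall, H.~Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{DB} E.~DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

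\bibitem{DGV10} E.~DiBenedetto, U.~Gianazza and V.~Vespri, \emph{Harnack type estimates and H\"older continuity for non-negative solutions to certain sub-critically singular parabolic partial differential equations}, Manuscripta Math. \textbf{131} (2010), 231--245.

\bibitem{DGV12} E.~DiBenedetto, U.~Gianazza and V.~Vespri, \emph{Harnack's Inequality for Degenerate and Singular Parabolic Equations}, Springer, 2012.

\bibitem{FV} S.~Fornaro and V.~Vespri, \emph{Harnack estimates for non-negative weak solutions of a class of singular parabolic equations}, Manuscripta Math. \textbf{141} (2013), 85--103.

\bibitem{ISV} R.~G. Iagar, A.~S\'anchez and J.~L. V\'azquez, \emph{Radial equivalence for the two basic nonlinear degenerate diffusion equations}, J. Math. Pures Appl. \textbf{89} (2008), 1--24.

\bibitem{IL} H.~Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

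\bibitem{JL} T.~Jeffres and X.~Li, \emph{Li--Yau and Harnack estimates for nonlinear parabolic equations}, arXiv:2610.09009.

\bibitem{King} J.~R. King, \emph{Self-similar behaviour for the equation of fast nonlinear diffusion}, Philos. Trans. Roy. Soc. London Ser. A \textbf{343} (1993), 337--375.

\bibitem{KPS} T.~Kurkinen, M.~Parviainen and J.~Siltakoski, \emph{Elliptic Harnack's inequality for a singular nonlinear parabolic equation in non-divergence form}, arXiv:2202.02350.

\bibitem{KS} T.~Kurkinen and J.~Siltakoski, \emph{Intrinsic Harnack's inequality for a general nonlinear parabolic equation in non-divergence form}, arXiv:2308.13443.

\bibitem{LZ} Y.~Y. Li and M.~Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. \textbf{80} (1995), 383--417.

\bibitem{OS} M.~Ohnuma and K.~Sato, \emph{Singular degenerate parabolic equations with applications to the $p$-Laplace diffusion equation}, Comm. Partial Differential Equations \textbf{22} (1997), 381--411.

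\bibitem{PV} M.~Parviainen and J.~L. V\'azquez, \emph{Equivalence between radial solutions of different parabolic gradient-diffusion equations and applications}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21} (2020), 303--359.

\bibitem{Xu} X.~Xu, \emph{Gradient estimates for $u_t=\Delta F(u)$ on manifolds and some Liouville-type theorems}, arXiv:0805.3676.

\end{thebibliography}
\end{document}
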